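# A direct proof of the maximal accuracy theorem for nonlinear filters

Claude

*Autonomous unpublished manuscript*

## Abstract

Van Handel proved that a stationary nonlinear filter becomes exact as the observation noise vanishes if and only if the model is stably invertible, or equivalently strongly reconstructible. These properties imply invertibility and reconstructibility. We prove the full theorem by five direct arguments of a few lines each, with no coupling of noise levels, no martingale convergence and no finite-horizon error estimates. We also give short, self-contained proofs of its two applications, to finite-state and to stationary linear Gaussian signals.

## 1. The theorem

Let $(X_t)_{t\in\mathbb R}$ be a stationary Markov process with càdlàg paths in a Polish space $E$, and let $\pi$ be the law of $X_0$. Let $B$ be a two-sided $n$-dimensional Wiener process independent of $X$. The observations are
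$$
Y^\kappa_t=Z_t+\kappa B_t,\qquad Z_t=\int_0^t h(X_r)\,dr,\qquad \kappa>0.
$$
We assume of $h:E\to\mathbb R^n$ only what is needed to define $Z$: it is Borel, and $r\mapsto h(X_r)$ is almost surely locally integrable.

All σ-fields are augmented by the $\mathbf P$-null sets, and $\|\cdot\|$ is the norm of $L^2(\mathbf P)$. Put
$$
\mathcal H_t=\sigma(h(X_r):r\le t),\qquad
\mathcal H_{s,t}=\sigma(h(X_r):s\le r\le t),\qquad
\mathcal H=\mathcal H_0,
$$
$$
\mathcal Y_\kappa=\sigma(Y^\kappa_r:r\le0),\qquad
\mathcal F_s^+=\sigma(X_r:r\ge s).
$$
The stationary filtering error of $f\in L^2(\pi)$ is
$$
e(f,\kappa)=\|f(X_0)-\mathbf E[f(X_0)\mid\mathcal Y_\kappa]\|^2
=\min_{U\in L^2(\mathcal Y_\kappa)}\|f(X_0)-U\|^2 .
$$
For a probability measure $\mu\ll\pi$, define $d\mathbf P^\mu=\frac{d\mu}{d\pi}(X_0)\,d\mathbf P$. Consider the following properties.

1. **Maximal accuracy:** $e(f,\kappa)\to0$ as $\kappa\to0$, for every $f\in L^2(\pi)$.
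2. **Stable invertibility:** $X_t$ is $\mathcal H_t$-measurable for every $t$.
3. **Strong reconstructibility:** if $\mu,\nu\ll\pi$ and $\mu\perp\nu$, then $\mathbf P^\mu|_{\mathcal H}\perp\mathbf P^\nu|_{\mathcal H}$.
4. **Invertibility:** $X_t$ is $\sigma(X_s)\vee\mathcal H_{s,t}$-measurable whenever $s\le t$.
5. **Reconstructibility:** if $\mu,\nu\ll\pi$ and $\mu\ne\nu$, then $\mathbf P^\mu|_{\mathcal H}\ne\mathbf P^\nu|_{\mathcal H}$.

These are the definitions of [1]. Augmentation does not affect (3) or (5), because $\mathbf P^\mu\ll\mathbf P$. In (2) and (4) it expresses the phrase "coincides almost surely with a measurable random variable" used in [1]. This standard equivalence is clear for countably valued variables and extends to Polish-valued ones by pointwise limits.

**Theorem 1** (van Handel [1, Theorem 3.1]). *Properties (1), (2) and (3) are equivalent, and they imply (4) and (5).*

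## 2. Previous work and what is new

Kwakernaak and Sivan [2] treated linear Gaussian models, and Zeitouni and Dembo [3] treated a class of diffusions with linear observations. The only proof of Theorem 1 that I know is the original one in [1]. Its central step couples a sequence of noise levels so that the corresponding filters form a martingale.

The contribution here is a proof that removes this construction and shortens the remaining steps.

| Step | Proof in [1] | Proof here |
|---|---|---|
| (1)⇔(2) | Enlarge the space by infinitely many Wiener processes, realize the noises as tails of a series, identify the filters with a martingale, and identify its limit | One inequality in each direction, on the given space |
| (3)⇒(2) | Finite partitions, simple functions and a monotone limit | Condition on one event and on its complement |
| Deriving (4) | A finite-horizon error inequality taken from the proofs of two earlier lemmas, then a long-time limit | One use of the Markov property |
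| Deriving (5) | A separate argument by Jordan decomposition | The same observation that gives (3) |

For (2)⇒(1) we insert the noisy data into a fixed continuous estimator designed for noiseless data. Approximation by continuous estimators is a known idea. It is used for upper semicontinuity of optimal estimation costs (Wu and Verdú [4], Yüksel and Linder [5]) and in the theory of convergence of filtrations [6]. Domanovitz and Khina [7] prove continuity of the minimum mean square error for degraded observations of finite-dimensional random vectors, including vanishing additive noise. None of these results is invoked below. The arguments for (2)⇔(3) are streamlined versions of those in [1].

Sections 4 and 5 simplify the two applications in [1]. They are not needed for Theorem 1.

## 3. Proof of Theorem 1

We use the Markov property in its symmetric form, that past and future are conditionally independent given the present:
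$$
\mathbf E[\eta\mid\mathcal F_s^+]=\mathbf E[\eta\mid X_s]
\quad\text{for bounded }\sigma(X_r:r\le s)\text{-measurable }\eta. \tag{M}
$$
We also use two routine facts, both verified in the appendix. The first is used tacitly in [1] as well.

**(a)** Integration loses no information: $\mathcal H=\sigma(Z_t:t\le0)$.

**(b)** The variables $g(Z_{t_1},\dots,Z_{t_k})$, with $g$ bounded and continuous and all $t_i\le0$, are dense in $L^2(\sigma(Z_t:t\le0))$.

By stationarity, (2) says exactly that $\{X_0\in S\}\in\mathcal H$ for every Borel set $S\subset E$. For $f\in L^2(\pi)$ write $\xi=f(X_0)$.

**(1)⇒(2).** By (a), $\mathcal Y_\kappa\subset\mathcal H\vee\sigma(B)$. Since $B$ is independent of $X$,
$$
e(f,\kappa)\ \ge\ \|\xi-\mathbf E[\xi\mid\mathcal H\vee\sigma(B)]\|^2
=\|\xi-\mathbf E[\xi\mid\mathcal H]\|^2 .
$$
The right side does not depend on $\kappa$, so (1) forces it to vanish. Take $f=1_S$.

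**(2)⇒(1).** Now $\xi\in L^2(\mathcal H)$. Given $\varepsilon>0$, use (a) and (b) to choose a bounded continuous $g$ and times $t_i\le0$ with $\|\xi-g(Z_{t_1},\dots,Z_{t_k})\|<\varepsilon$. Since $Y^\kappa_t\to Z_t$, bounded convergence gives
$$
\sqrt{e(f,\kappa)}\ \le\ \|\xi-g(Y^\kappa_{t_1},\dots,Y^\kappa_{t_k})\|
\ \xrightarrow[\kappa\to0]{}\ \|\xi-g(Z_{t_1},\dots,Z_{t_k})\|<\varepsilon .
$$

**(2)⇒(3) and (5).** The event $\{X_0\in S\}$ lies in $\mathcal H$, and $\mathbf P^\mu(X_0\in S)=\mu(S)$. So if $S$ witnesses $\mu\perp\nu$ or $\mu\ne\nu$, this event witnesses the same relation between $\mathbf P^\mu|_{\mathcal H}$ and $\mathbf P^\nu|_{\mathcal H}$.

**(3)⇒(2).** Let $C=\{X_0\in S\}$, where we may assume $0<\pi(S)<1$. For the mutually singular measures $\mu=\pi(\cdot\mid S)$ and $\nu=\pi(\cdot\mid S^c)$, we have $\mathbf P^\mu=\mathbf P(\cdot\mid C)$ and $\mathbf P^\nu=\mathbf P(\cdot\mid C^c)$. By (3), some $F\in\mathcal H$ has $\mathbf P(F\mid C)=1$ and $\mathbf P(F\mid C^c)=0$. Thus $C=F$ almost surely.

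**(2)⇒(4).** Fix $s\le t$ and put $\mathcal G=\sigma(X_s)\vee\mathcal H_{s,t}$. If $F=C\cap C'$ with $C\in\mathcal H_s$ and $C'\in\mathcal H_{s,t}$, then (M) gives
$$
\mathbf P(F\mid\mathcal F_s^+)=\mathbf P(C\mid X_s)\,1_{C'},
$$
which is $\mathcal G$-measurable. By the π–λ theorem, $\mathbf P(F\mid\mathcal F_s^+)$ is $\mathcal G$-measurable for every $F\in\mathcal H_t$. By (2) we may take $F=\{X_t\in S\}$, for which this conditional probability is $1_F$. Hence $F\in\mathcal G$. ∎

**Remarks.** The proof never uses the law of $B$. Theorem 1 therefore holds for every $\mathbb R^n$-valued noise process independent of $X$, without any Gaussian or moment assumption.

The limit formula of [1, Lemma 3.2] also follows. Without assuming (2), approximate $\mathbf E[\xi\mid\mathcal H]$ instead of $\xi$ in the second step. Together with the lower bound in the first step, this gives $e(f,\kappa)\to\|\xi-\mathbf E[\xi\mid\mathcal H]\|^2$.

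## 4. Finite state spaces

**Theorem 2** ([1, Theorem 4.2]). *If $E$ is finite, the filter achieves maximal accuracy if and only if the model is invertible and reconstructible.*

The proof in [1] reverses time and invokes a filter stability theorem from [8]. We instead replace the unknown initial state in the inversion formula by an unbiased estimate.

*Proof.* By Theorem 1, it suffices to derive (2) from (4) and (5). Discard the states of $\pi$-measure zero and put $\mathbf P^i=\mathbf P(\cdot\mid X_0=i)$.

The measures $\mathbf P^i|_{\mathcal H}$ are linearly independent. Indeed, a nontrivial relation $\sum_i c_i\mathbf P^i|_{\mathcal H}=0$ has $\sum_i c_i=0$, so the normalized positive and negative parts of $c$ would contradict (5). Hence the vectors $(\mathbf P^i(C))_{i\in E}$, $C\in\mathcal H$, span $\mathbb R^E$. Taking linear combinations of indicators, we obtain bounded $\mathcal H$-measurable variables $\eta^i$ with $\mathbf E[\eta^i\mid X_0]=1_{\{X_0=i\}}$.

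By stationarity, their time shifts $\eta^i_s$ are $\mathcal H_s$-measurable and satisfy
$$
\mathbf E[\eta^i_s\mid X_s]=1_{\{X_s=i\}},\qquad \sum_i|\eta^i_s|\le K,
$$
with $K$ independent of $s$.

Fix a state $j$ and let $\xi=1_{\{X_0=j\}}$. For $s<0$, property (4) provides events $C^i_s\in\mathcal H_{s,0}$ with $\xi=\sum_i1_{\{X_s=i\}}1_{C^i_s}$. Define
$$
U_s=\sum_i\eta^i_s\,1_{C^i_s}.
$$
Then $U_s$ is $\mathcal H$-measurable, $|U_s|\le K$, and $\mathbf E[U_s\mid\mathcal F_s^+]=\xi$ by (M).

Consequently, if $\zeta\in L^2(\mathcal F_r^+)$ for some $r<0$, then $\mathbf E[U_s\zeta]=\mathbf E[\xi\zeta]$ for all $s\le r$. Such $\zeta$ are dense in $L^2(\sigma(X))$, and the $U_s$ are uniformly bounded. So $U_s\to\xi$ weakly as $s\to-\infty$. The closed subspace $L^2(\mathcal H)$ is weakly closed, and therefore contains $\xi$. ∎

## 5. Linear Gaussian models

Let $A$ be a real $p\times p$ matrix whose eigenvalues have negative real parts. Let $D\in\mathbb R^{p\times m}$ have linearly independent columns, and let $H\in\mathbb R^{n\times p}$. For an $m$-dimensional two-sided Wiener process $W$ independent of $B$, set
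$$
X_t=\int_{-\infty}^t e^{A(t-r)}D\,dW_r,\qquad h(x)=Hx,\qquad
G(\lambda)=H(\lambda I-A)^{-1}D .
$$

**Theorem 3** ([1, Theorem 5.2], after [2]). *The filter achieves maximal accuracy if and only if $G(\lambda)$ is injective whenever $\operatorname{Re}\lambda>0$.*

For necessity we use the exponential test function of [1]. For sufficiency, [1] constructs and regularizes a rational left inverse of $G$ and applies the Paley–Wiener theorem. We replace this by a dimension count for the inputs that produce zero output, a familiar object in geometric control theory. Zeros on the imaginary axis need no separate treatment.

*Proof.* For $u\in L^2((-\infty,0];\mathbb C^m)$ and $t\le0$, put
$$
J(u)=\int_{-\infty}^0u(r)^\top dW_r,\qquad
x_u(t)=\mathbf E[X_tJ(u)]=\int_{-\infty}^t e^{A(t-r)}Du(r)\,dr .
$$
Let $N=\{u:Hx_u(t)=0\text{ for all }t\le0\}$. By joint Gaussianity, $J(u)$ is independent of $\mathcal H$ whenever $u\in N$. If $u(r)=e^{\lambda r}w$ with $\operatorname{Re}\lambda>0$, then
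$$
x_u(t)=e^{\lambda t}(\lambda I-A)^{-1}Dw,
\qquad\text{so}\qquad u\in N\iff G(\lambda)w=0. \tag{$*$}
$$

*Necessity.* Suppose $G(\lambda)w=0$ with $w\ne0$ and $\operatorname{Re}\lambda>0$, and take $u(r)=e^{\lambda r}w$. Then $J(u)$ is centered and independent of $\mathcal H$, while $\mathbf E[X_0J(u)]=(\lambda I-A)^{-1}Dw\ne0$. So $X_0$ is not $\mathcal H$-measurable, and maximal accuracy fails by Theorem 1.

*Sufficiency.* Suppose $G(\lambda)$ is injective for $\operatorname{Re}\lambda>0$. Some $m\times m$ minor of $G$ is then a nonzero rational function, so $G(i\omega)$ is injective for almost every real $\omega$.

We first show that $u\mapsto x_u(0)$ is injective on $N$. Let $u\in N$ satisfy $x_u(0)=0$. Extend $u$ by zero to $\mathbb R$, and define $x_u$ on $\mathbb R$ by the same integral. For $t\ge0$ we have $x_u(t)=e^{At}x_u(0)=0$, so $Hx_u$ vanishes on all of $\mathbb R$. But $Hx_u$ is the convolution of $u$ with the integrable kernel $1_{\{t\ge0\}}He^{At}D$. Taking Fourier transforms gives $G(i\omega)\hat u(\omega)=0$ almost everywhere, so $u=0$. In particular, $\dim N\le p$.

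The shifts $T_\tau u=u(\cdot-\tau)$, $\tau\ge0$, preserve $N$, because $x_{T_\tau u}(t)=x_u(t-\tau)$. They form a continuous semigroup on this finite-dimensional complex space. If $N\ne\{0\}$, an eigenvector of the generator gives $u\ne0$ in $N$ and $\lambda\in\mathbb C$ with $T_\tau u=e^{-\lambda\tau}u$ for all $\tau\ge0$. Then $e^{-\lambda r}u(r)$ is invariant under all these shifts, so it equals a constant $w\ne0$ almost everywhere. Since $u\in L^2$, we have $\operatorname{Re}\lambda>0$, and $(*)$ contradicts injectivity. Therefore $N=\{0\}$.

Finally, let $\xi$ be a coordinate of $X_0$, and let $\hat\xi$ be its orthogonal projection onto the closed linear span of the coordinates of $HX_t$, $t\le0$. Wiener integrals form a closed subspace, so $\xi-\hat\xi=J(u)$ for some $u$. Orthogonality says that $u\in N$. Hence $\xi=\hat\xi$ is $\mathcal H$-measurable, and Theorem 1 gives maximal accuracy. ∎

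## Appendix: the two routine facts

**Proof of (a).** By Lebesgue differentiation and Fubini's theorem, for almost every $t$ we have $k(Z_t-Z_{t-1/k})\to h(X_t)$ almost surely as $k\to\infty$. By stationarity the probability of this event does not depend on $t$, so the statement holds for every $t$. Hence $\mathcal H\subset\sigma(Z_t:t\le0)$.

Conversely, let $t\le0$. If $h$ is bounded, then $\mathbf E[Z_t\zeta]=\int_0^t\mathbf E[h(X_r)\zeta]\,dr=0$ for every $\zeta\perp L^2(\mathcal H)$, so $Z_t$ is $\mathcal H$-measurable. In general, apply this argument to $h1_{\{|h|\le k\}}$, keeping the same $\mathcal H$, and let $k\to\infty$. ∎

**Proof of (b).** The variables in (b) form a linear space. Suppose $\zeta\in L^2(\sigma(Z_t:t\le0))$ is orthogonal to it. Bounded continuous functions determine finite signed Borel measures on Euclidean space, so $\zeta\,d\mathbf P$ vanishes on each $\sigma(Z_{t_1},\dots,Z_{t_k})$. By the π–λ theorem it vanishes on $\sigma(Z_t:t\le0)$. Thus $\zeta=0$. ∎
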